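\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Ck}{\mathfrak{C}_k}
\newcommand{\Mk}{\mathfrak{M}_k}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Continuous particles in the Canonical Ensemble through a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morais and Procacci on the density expansion of the free energy of $N$ particles in a box, with a stable and tempered pair potential and free boundary conditions. The partition function is an $N\times N$ determinant, so the coefficients of its logarithm are traces. The convergence of the expansion and Mayer's formula for the limit of its coefficients each follow in a few lines, with no polymer gas and no tree graph identity. The third statement of the theorem is a bound on the individual coefficients, and its original proof has a gap. We prove it, with the stated constants, from the Kirkwood--Salsburg equations. As a by-product, the canonical expansion converges up to Groeneveld's radius for every $N$ and every box.
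\end{abstract}

\section{Introduction}

The classical results on dilute gases belong to the Grand Canonical Ensemble. Mayer \cite{MM,May} expanded the pressure in the fugacity and expressed the virial coefficients as polynomials in the cluster integrals. Penrose \cite{Pe} and Ruelle \cite{Ru} proved that the fugacity series converges, by means of the Kirkwood--Salsburg equations. Lebowitz and Penrose \cite{LP} deduced the convergence of the virial series from Lagrange inversion and a Cauchy estimate (see also \cite{Ta}). A larger disk was found by Groeneveld \cite{Gr}. It was recovered by Ramawadh and Tate \cite{RT} and by Jansen \cite{Ja}, and enlarged for repulsive potentials by Fern\'andez and Nguyen \cite{FN}.

In the Canonical Ensemble, correlation functions were treated in \cite{BPK}. The expansion of the free energy is due to Pulvirenti and Tsagkarogiannis \cite{PT}, who regarded sets of particle labels as polymers. Morais and Procacci \cite{MP} extended it to all stable and tempered potentials with free boundary conditions, and reached the Lebowitz--Penrose radius. They obtain convergence from Penrose's bound on the cluster integrals and the Fern\'andez--Procacci criterion \cite{FP}. They identify the limiting coefficients through the Penrose tree graph identity and an asymptotic enumeration of trees of polymers. The recent refinement by Scola \cite{Sc} also goes through the polymer gas and the criterion of \cite{FP}.

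In this note all of that is replaced by Cramer's rule and the identity $\log\det=\tr\log$. These give an exact formula, (\ref{main}) below, which says that the canonical coefficient is Mayer's sum with a weight between $0$ and $1$ attached to each term. Convergence holds because the weights are at most $1$, and Mayer's formula holds because they tend to $1$.

The coefficient bound of \cite{MP} needs a further argument, since it is not a consequence of the estimates used there (Remark 2). We obtain it by iterating the Kirkwood--Salsburg equations, and we finish with a short numerical comparison of constants.

Several ingredients have precedents. The canonical partition function is a Bell polynomial in the cluster integrals, and Bell polynomials are classically Hessenberg determinants; see \cite{ZD,En} for gases. Heim and Neuhauser \cite{HN} turn such a determinant into an eigenvalue problem in order to study the zeros of D'Arcais polynomials. Our evaluation of the traces is in the manner of Kac, Murdock and Szeg\H{o} \cite{KMS}. Stopping the Kirkwood--Salsburg iteration at one-point functions is the counterpart of the unsplittable trees of \cite{RT,FN}, and it produces the same generating function. What seems to be new is the use of the traces to control the canonical expansion, together with the $L^2$ argument that makes Groeneveld's estimate valid in a box.

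\section{Notations and results}

We write $[z^k]F$ for the coefficient of $z^k$ in a formal power series $F$. The notation $F\ll G$ means that $|[z^k]F|\le [z^k]G$ for all $k$. The tree function $T(z)=\sum_{n\ge1}n^{n-1}z^n/n!$ is the formal solution of $T=ze^T$. We use its standard properties \cite{CG}
\begin{equation}\label{tree}
[z^k]e^{sT(z)}=\frac{s(s+k)^{k-1}}{k!},\qquad T(we^{-w})=w\quad(0\le w\le1).
\end{equation}

\subsection{The particle system: notations}

Let $N\ge1$ particles lie in a cube $\Lambda\subset\mathbb{R}^d$ of volume $V$, with no particles outside, at inverse temperature $\beta>0$. The pair potential $v:\mathbb{R}^d\to\mathbb{R}\cup\{+\infty\}$ is even and measurable. Put $f=e^{-\beta v}-1$ and $U(x_1,\dots,x_n)=\sum_{i<j}v(x_i-x_j)$. There are two hypotheses.
\begin{itemize}
\item[A.] Stability: for some $B\ge0$, every configuration satisfies $U(x_1,\dots,x_n)\ge-Bn$.
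\item[B.] Temperedness: $C=\int_{\mathbb{R}^d}|f(x)|\,dx$ is finite.
\end{itemize}
We exclude the trivial case $C=0$ and set $u=e^{2\beta B}\ge1$. The connected cluster integrals $b_n=b_n(\beta,\Lambda)$, with $b_1=1$, are given by the formal identity
\begin{equation}\label{Xi}
\Xi(z)=\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}e^{-\beta U(X)}\,dX=\exp\Big(V\sum_{n\ge1}b_nz^n\Big).
\end{equation}
As in \cite{MP}, we use Penrose's bound \cite[(6.12)]{Pe}:
\begin{equation}\label{pen}
|b_n|\le \frac{n^{n-2}}{n!}\,u^{n-2}C^{n-1}\qquad(n\ge2).
\end{equation}

\subsection{Results: the Morais--Procacci theorem}

The interaction contributes $-Q_\Lambda/\beta$ to the free energy per unit volume, where
\[
Q_\Lambda(\beta,\rho)=\frac1V\ln\tilde Z_\Lambda,\qquad \tilde Z_\Lambda=\frac1{V^N}\int_{\Lambda^N}e^{-\beta U(X)}\,dX,\qquad \rho=\frac NV .
\]
To expand in $\rho$, one keeps $N$ and the numbers $b_n$ fixed and considers
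\begin{equation}\label{Zpoly}
\ZZ(\rho)=\frac{N!}{\nu^N}\,[z^N]\exp\Big(\nu\sum_{n\ge1}b_nz^n\Big),\qquad \nu=\frac N\rho .
\end{equation}
This is a polynomial in $\rho$ with $\ZZ(0)=1$ and, by (\ref{Xi}), $\ZZ(N/V)=\tilde Z_\Lambda$. The coefficients $\Ck=\Ck(\beta,\Lambda)$, which also depend on $N$, are defined by the Taylor expansion
\begin{equation}\label{defC}
\frac\rho N\log\ZZ(\rho)=\sum_{k\ge1}\frac{\Ck}{k+1}\,\rho^{k+1}.
\end{equation}
They are the coefficients of \cite{MP}. Indeed, by the exponential formula, $\ZZ(\rho)$ is the polymer partition function used there, in which a set of $s$ labels has activity $s!\,b_s(\rho/N)^{s-1}$.

\begin{theorem}[stated in \cite{MP}]
Let
\begin{equation}\label{F}
\mathcal F(u)=\max_{a>0}\frac{\ln[1+u(1-e^{-a})]}{e^a[1+u(1-e^{-a})]},\qquad \rho^*=\frac{\mathcal F(u)}{uC},
\end{equation}
and let $a^*$ be the unique point at which the maximum is attained.
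\begin{itemize}
\item[i)] For $\rho=N/V\le\rho^*$, the series (\ref{defC}) has sum $Q_\Lambda(\beta,\rho)$. For each fixed $k$ we have $\Ck-\Mk\to0$ as $N\to\infty$, uniformly in $\Lambda$, where
\begin{equation}\label{mayer}
\Mk=\sum_{n=1}^k(-1)^{n-1}\frac{(k-1+n)!}{k!}
\sum_{\substack{m_2,\dots,m_{k+1}\ge0\\ \sum m_i=n,\ \sum(i-1)m_i=k}}\ \prod_{i=2}^{k+1}\frac{(ib_i)^{m_i}}{m_i!}.
\end{equation}
\item[ii)] The series (\ref{defC}) converges absolutely in the complex disk $|\rho|\le\rho^*$, uniformly in $N$ and $\Lambda$.
\item[iii)] For all $k$, $N$ and $\Lambda$,
\begin{equation}\label{iii}
|\Ck|\le\Big[\frac1{k+1}+(e^{a^*}-1)e^{a^*k}\Big]u^{k-1}\frac{(k+1)^k}{k!}\,C^k .
\end{equation}
\end{itemize}
\end{theorem}

\head{Remark 1.} As observed in \cite{MP}, the substitution $w=\ln[1+u(1-e^{-a})]$ turns the function in (\ref{F}) into $w[(1+u)e^{-w}-1]/u$, with $0<w<\ln(1+u)$. Its derivative changes sign exactly once, at a point $w^*<1$, and
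\begin{equation}\label{wstar}
(1-w^*)e^{-w^*}=\frac1{1+u},\qquad e^{-a^*}=1-\frac{e^{w^*}-1}{u}=\frac{1+u}{u}\,w^*,\qquad \mathcal F(u)=w^*e^{-w^*-a^*}.
\end{equation}
For $u=1$ this gives $a^*=0.462\ldots$. (The arXiv text of \cite{MP} prints $0.426$, and has ``minimum'' for ``maximum'' in the definition of $a^*$.)

\head{Remark 2.} Section 3.3 of \cite{MP} proves an inequality between the \emph{values} of two power series for $0\le\rho\le\rho^*$, and then infers (\ref{iii}) by comparing their \emph{coefficients}. This inference is not valid. Nor can (\ref{iii}) follow from (\ref{pen}) alone. Take $u=C=1$ and the numbers $b_n=-n^{n-2}/n!$ for $n\ge2$. The Cauchy estimate (\ref{cauchy}) below then has the exact exponential order, so $|\Mk|^{1/k}\to1/\mathcal F(1)=6.9\ldots$, whereas (\ref{iii}) allows only $e^{1+a^*}=4.3\ldots$. For this reason Section 3.3 returns to the particle system. We know of no earlier complete proof of part iii.

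\head{Remark 3.} The proof gives slightly more than is stated. The error in part i is $O(1/N)$, see (\ref{rate}). Moreover, by (\ref{A}), whose proof does not use (\ref{pen}), the radius $\rho^*$ can be replaced by Groeneveld's larger radius
\[
\frac1C\,\max_{0<w\le1}\frac{w}{(1+u)e^w-1}.
\]
For $B=0$ this is about $0.23196/C$, against $0.1448/C$ in \cite{MP} and $0.1794/C$ in \cite{Sc}.

\section{Proof of Theorem 1}

Everything will be expressed through the ratio of fugacity to density,
\[
g(z)=\frac1{\phi(z)}=\sum_{j\ge0}g_jz^j,\qquad \phi(z)=\sum_{n\ge1}nb_nz^{n-1}.
\]
Thus $g_0=1$, and we put $g_j=0$ for $j<0$. Let $M$ be the $N\times N$ matrix
\[
M_{mn}=n\,g_{m-n+1}\qquad(0\le m,n\le N-1).
\]
It represents the map $p\mapsto gp' \bmod z^N$ on polynomials of degree less than $N$. We claim that
\begin{equation}\label{det}
\ZZ(\rho)=\det\Big(I-\frac\rho N M\Big).
\end{equation}
The series $F=\exp(\nu\sum b_nz^n)=\sum F_nz^n$ satisfies $F=gF'/\nu$. The first $N$ coefficients of this equation say that
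\[
(I-M/\nu)\,(F_0,\dots,F_{N-1})^{\top}=(0,\dots,0,NF_N/\nu)^{\top}.
\]
Deleting the last row and the first column of $I-M/\nu$ leaves a triangular matrix with diagonal $-1/\nu,\dots,-(N-1)/\nu$. Cramer's rule for $F_0=1$ therefore gives $\det(I-M/\nu)=N!F_N/\nu^N$, which is (\ref{det}). Taking logarithms for small $\rho$, we get
\begin{equation}\label{trace}
\Ck=-\frac{k+1}{k\,N^{k+1}}\,\tr M^k .
\end{equation}

Now $\tr M^k=\sum\prod_{i=1}^k n_i\,g_{n_{i+1}-n_i+1}$, where the sum is over $0\le n_1,\dots,n_k\le N-1$ and $n_{k+1}=n_1$. Group the terms according to the indices $j_i=n_{i+1}-n_i+1$. This gives
\begin{equation}\label{main}
\Ck=-\frac1k\sum_{\substack{j_1,\dots,j_k\ge0\\ j_1+\dots+j_k=k}}\omega(j)\,g_{j_1}\cdots g_{j_k},
\qquad \omega(j)=\frac{k+1}{N^{k+1}}\sum n_1\cdots n_k ,
\end{equation}
where the last sum runs over the sequences with the given $j=(j_1,\dots,j_k)$. These sequences are translates of one another, so each is determined by its largest entry $n$. A step goes down by at most one, so all entries lie in $[n-k+1,n]$, and every $n$ with $k\le n\le N-1$ occurs. The sum thus lies between $\sum_{m=1}^{N-k}m^k$ and $\sum_{m=1}^{N-1}m^k$. Comparison with $\int x^k\,dx$ and Bernoulli's inequality yield
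\begin{equation}\label{omega}
\max\Big\{0,\,1-\frac{k(k+1)}N\Big\}\le\omega(j)\le1 .
\end{equation}

\subsection{Convergence: proof of Theorem 1, part {\it ii}}

Penrose's bound (\ref{pen}) reads $\phi-1\ll(e^{T(uCz)}-1)/u$. Hence
\[
g\ll\bar g,\qquad \bar g(z)=\Big[1-\frac{e^{T(uCz)}-1}u\Big]^{-1}.
\]
At $r=w^*e^{-w^*}/(uC)$ we have $\bar g(r)=e^{a^*}=r/\rho^*$, by (\ref{tree}) and (\ref{wstar}). Consequently
\begin{equation}\label{cauchy}
\sum_{j_1+\dots+j_k=k}|g_{j_1}\cdots g_{j_k}|\le[z^k]\bar g^k\le\frac{\bar g(r)^k}{r^k}=(\rho^*)^{-k}.
\end{equation}
By (\ref{main}) and (\ref{omega}), the $k$-th term of (\ref{defC}) has modulus at most $\rho^*/(k(k+1))$ whenever $|\rho|\le\rho^*$. \hfill$\Box$

\subsection{The sum and its coefficients: proof of Theorem 1, part {\it i}}

By part ii, the identity $\ZZ(\rho)=\exp\big(N\sum_k\Ck\rho^k/(k+1)\big)$ holds throughout $|\rho|\le\rho^*$. At $\rho=N/V$ the exponent is real, so it equals $\ln\tilde Z_\Lambda$. This is the first assertion.

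Replacing every weight in (\ref{main}) by $1$ gives
\[
-\frac1k[z^k]\phi^{-k}=\sum_{n=1}^k(-1)^{n-1}\frac{(k-1+n)!}{k!}\,[z^k]\frac{(\phi-1)^n}{n!}=\Mk ,
\]
by the binomial series and the multinomial theorem. From (\ref{omega}) and (\ref{cauchy}) we conclude that
\begin{equation}\label{rate}
|\Ck-\Mk|\le\frac{k+1}N\,(\rho^*)^{-k},
\end{equation}
which proves the second assertion. \hfill$\Box$

\subsection{Bound on the coefficients: proof of Theorem 1, part {\it iii}}

We need better information on $g$ than $g\ll\bar g$. It will be expressed through
\[
\theta(z)=\frac{1-e^{-T(uCz)}}u .
\]
We work in $L^2(\Lambda,dx/V)$, where the constant function $\one$ is a unit vector.

\head{Step 1: an equation for the one-point function.}
For a list $X=(x_1,\dots,x_n)$ of points of $\Lambda$, the correlation function is the formal series
\[
\varrho(X)=\frac1{\Xi(z)}\sum_{m\ge0}\frac{z^{n+m}}{m!}\int_{\Lambda^m}e^{-\beta U(X,Y)}\,dY,\qquad\varrho(\emptyset)=1 .
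\]
Put $h(x)=\varrho(x)/z$. Differentiating (\ref{Xi}) gives $\langle\one,h\rangle=\phi$. We shall find operators $K_j$ such that
\begin{equation}\label{K}
h=\one+Kh,\qquad K=\sum_{j\ge1}z^jK_j,\qquad \sum_{j\ge1}\|K_j\|z^j\ll\theta(z).
\end{equation}

The energies $W_i=\sum_{l\ne i}v(x_i-x_l)$ add up to $2U(X)\ge-2Bn$. As in \cite{Pe,Ru}, let $i$ be the first index with $W_i\ge-2B$, and let $X'$ be the list $X$ without $x_i$. Write
\[
e^{-\beta U(X,Y)}=e^{-\beta W_i}\,e^{-\beta U(X',Y)}\prod_{y\in Y}\big(1+f(x_i-y)\big).
\]
Expanding the product gives the Kirkwood--Salsburg equation
\begin{equation}\label{KS}
\varrho(X)=z\,e^{-\beta W_i}\sum_{m\ge0}\frac1{m!}\int_{\Lambda^m}\prod_{y\in Y}f(x_i-y)\,\varrho(X',Y)\,dY .
\end{equation}
Each use of it deletes one point, creates $m$ points and brings a factor $z$.

Apply (\ref{KS}) to $\varrho(x)$, and then again to every correlation function of two or more points that appears. Only finitely many terms contribute to each power of $z$. The choice $m=0$ at the first step gives the term $z$. Every other final term is labelled by the numbers $m_1,\dots,m_j$ of points created, where
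\begin{equation}\label{path}
1+\sum_{l\le s}(m_l-1)\quad\text{is at least $2$ for $0<s<j$ and equals $1$ for $s=j$.}
\end{equation}
In particular $j$ points are created in all, and the term has the form
\[
z^j\int_{\Lambda^j}\kappa(x,Y)\,\varrho(y_{\sigma(x,Y)})\,dY .
\]
Here $\sigma$ is the index of the surviving point, and $\kappa$ is the product of the factors $e^{-\beta W_i}$, $f$ and $1/m_l!$. Both are defined on all of $(\mathbb{R}^d)^{j+1}$ and are invariant under simultaneous translations, because the rule that selects $i$ is.

The first factor $e^{-\beta W_i}$ equals $1$ and the others are at most $u$. The point deleted at a step depends only on the points present before that step. Integrating the points in reverse order of creation, we therefore get
\[
\int_{(\mathbb{R}^d)^j}|\kappa(0,Y)|\,dY\le\frac{u^{j-1}C^j}{m_1!\cdots m_j!}.
\]
For $\chi\in L^2(\Lambda)$, extended by zero outside $\Lambda$, translation invariance gives
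\[
\Big|\int_{\Lambda^j}\kappa(x,Y)\,\chi(y_{\sigma(x,Y)})\,dY\Big|\le\int_{(\mathbb{R}^d)^j}|\kappa(0,Y)|\,|\chi(x+y_{\sigma(0,Y)})|\,dY .
\]
By Minkowski's inequality, the operator on the left has norm at most $u^{j-1}C^j/\prod m_l!$. Let $K_j$ be the sum of these operators over the sequences (\ref{path}) of length $j$. Then $h=\one+Kh$.

To sum the norms, regard (\ref{path}) as a walk in which a step of size $m-1$ has weight $z/m!$. Walks stopped on first going one level below their starting point have generating function $T$, since conditioning on the first step gives the equation $T=ze^T$. A walk (\ref{path}) first jumps to a level $m\ge1$ and then makes $m-1$ such descents. These walks thus have generating function $z\sum_{m\ge1}T^{m-1}/m!=1-e^{-T}$. This proves (\ref{K}).

\head{Step 2: two estimates for $g$.}
Let $\Pi$ be the orthogonal projection onto $\one^\perp$, and put $\psi=gh$. Then $\langle\one,\psi\rangle=1$, so $\psi=\one+\Pi\psi$. Multiplying the equation in (\ref{K}) by $g$, we find
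\begin{equation}\label{split}
K\psi=(1-g)\one+\Pi\psi .
\end{equation}
Hence $\psi=\one+\Pi K\psi$ and $g=1-\langle\one,K\psi\rangle$. It follows that $\psi=\sum_{n\ge0}(\Pi K)^n\one$ and
\begin{equation}\label{g1}
g\ll1+\theta+\theta^2+\cdots=\frac1{1-\theta}.
\end{equation}
If $|z|\le1/(euC)$, then $\theta(|z|)<1$ and all these series converge absolutely. Pythagoras' theorem in (\ref{split}) gives $|1-g|^2+\|\Pi\psi\|^2\le\theta(|z|)^2(1+\|\Pi\psi\|^2)$. Therefore
\begin{equation}\label{g2}
|g(z)-1|\le\theta(|z|).
\end{equation}

\head{Step 3: two estimates for $\Ck$.}
Since $u\ge1$, we have $-\log(1-\theta)\ll-u^{-1}\log(1-u\theta)=T(uCz)/u$. So (\ref{g1}) implies $g\ll e^{T(uCz)/u}$. By (\ref{main}), (\ref{omega}) and (\ref{tree}),
\begin{equation}\label{B}
|\Ck|\le\frac1k[z^k]e^{kT(uCz)/u}=\frac{k^{k-1}}{k!}\,(1+u)^{k-1}C^k .
\end{equation}

Next take $0<w\le1$ and $r=we^{-w}/(uC)$. Give the polynomials of degree less than $N$ the $L^2$ norm of the circle $|z|=r$. Differentiation then has singular values $n/r$, $0\le n<N$. The map $M$ is differentiation followed by multiplication by $g$ and an orthogonal projection. By (\ref{g2}), its singular values, in increasing order, are at most $(1+\theta(r))n/r$. Weyl's inequality \cite[Theorem II.3.6]{Bh} bounds $|\tr M^k|$ by the sum of the $k$-th powers of the singular values of $M$. Since $\sum_{n<N}n^k\le N^{k+1}/(k+1)$, formula (\ref{trace}) gives
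\begin{equation}\label{A}
|\Ck|\le\frac1k\Big[\frac{1+\theta(r)}r\Big]^k=\frac{C^k}k\Big[\frac{(1+u)e^w-1}{w}\Big]^k .
\end{equation}

\head{Step 4: comparison of constants.}
It remains to check that one of (\ref{B}) and (\ref{A}) always implies (\ref{iii}). Put $E=e^{a^*}$. We must show that
\[
S_k:=\frac{k!\,|\Ck|}{(k+1)^ku^{k-1}C^k}\le\frac1{k+1}+(E-1)E^k .
\]
Estimate (\ref{B}) says that
\begin{equation}\label{SB}
S_k\le\frac{k^{k-1}}{(k+1)^k}\Big(1+\frac1u\Big)^{k-1},
\end{equation}
which settles $k=1$. With $t=u/(1+u)$, the relations (\ref{wstar}) become $E=t/w^*$ and $\tau(w^*)=t$. Here $\tau(w)=1-(1-w)e^{-w}$ is increasing and concave on $[0,1]$.

\smallskip
\emph{The case $u\ge3$.} Here $t\ge3/4$. We have $e^{t^2}\ge1+t$, because $e^{9/16}>7/4$ and $e^{t^2}-t$ increases in this range. This inequality means $\tau(t^2)\ge t$. So $w^*\le t^2$, that is, $E\ge1+1/u$. By (\ref{SB}) and the mean value theorem,
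\[
S_k\le\frac{E^{k+1}}{k+1}\le\frac1{k+1}+(E-1)E^k .
\]

From now on $u\le3$, and we put $\delta=1-1/u\in[0,2/3]$. We have just seen that $w^*\le9/16$ at $t=3/4$. Also $w^*\le0.315$ at $t=1/2$, because $e^{0.315}>1.37$. As $w^*$ is a convex function of $t$, it lies below the chord $0.99t-0.18$. Since $1/t=2-\delta$, we obtain
\begin{equation}\label{E}
1/E\le0.63+0.18\,\delta\le3/4 .
\end{equation}

\emph{The case $u\le3$, $2\le k\le12$.} By (\ref{E}), $(1+1/u)/E\le(2-\delta)(0.63+0.18\delta)\le1.26$. So (\ref{SB}) gives $S_k\le c_kE^{k-1}$, where $c_k=(1.26k)^{k-1}/(k+1)^k$. The second derivative of $\ln c_k$ in $k$ is $k^{-1}+k^{-2}-(k+1)^{-1}-(k+1)^{-2}>0$. Since $c_2=0.28$ and $c_{12}<0.41$, we have $c_k<4/9\le(E-1)E$ throughout the range, as required.

\smallskip
\emph{The case $u\le3$, $k\ge13$.} Take $w=3/4$ in (\ref{A}). The last bracket there equals
\[
\tfrac43u\,\big[2e^{3/4}-1-(e^{3/4}-1)\delta\big]\le eu\,(1.587-0.547\delta)\le eu\gamma E,
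\]
where we used (\ref{E}) and put
\[
\gamma=(1.587-0.547\delta)(0.63+0.18\delta)\le1-0.058\,\delta-0.098\,\delta^2 .
\]
Thus $\gamma^k\le\gamma^{13}\le\exp(-\frac34\delta-\frac54\delta^2)$. Moreover $\ln u=-\ln(1-\delta)\le\delta+\delta^2$; by the power series it suffices to check this at $\delta=2/3$, where it reads $\ln3\le10/9$. Hence $u\gamma^k\le e^{\delta(1-\delta)/4}\le e^{1/16}$. Using $k!\le e\sqrt k\,(k/e)^k$, we get
\[
\frac{S_k}{E^k}\le u\gamma^k\,\frac{e^kk!}{k(k+1)^k}\le\frac{e^{17/16}}{\sqrt k\,(1+1/k)^k}\le\frac{e^{17/16}}{\sqrt{13}\,(14/13)^{13}}<\frac13\le E-1 .
\]
This completes the proof of (\ref{iii}). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bh} R. Bhatia (1997): {\it Matrix Analysis}, Springer, New York.

\bibitem{BPK} N. N. Bogolyubov, D. Ya. Petrina and B. I. Khatset (1969): {\it Mathematical description of the equilibrium state of classical systems on the basis of the canonical ensemble formalism}, Theor. Math. Phys. {\bf 1}, 194--212.

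\bibitem{CG} R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth (1996): {\it On the Lambert $W$ function}, Adv. Comput. Math. {\bf 5}, 329--359.

\bibitem{En} {\it Energy spectrum of interacting gas: cluster expansion method} (2022), arXiv:2204.04205.

\bibitem{FN} R. Fern\'andez and T. X. Nguyen (2019): {\it Convergence of cluster and virial expansions for repulsive classical gases}, arXiv:1909.13257.

\bibitem{FP} R. Fern\'andez and A. Procacci (2007): {\it Cluster expansion for abstract polymer models. New bounds from an old approach}, Comm. Math. Phys. {\bf 274}, 123--140.

\bibitem{Gr} J. Groeneveld (1967): {\it Estimation methods for Mayer's graphical expansions}, doctoral thesis, Amsterdam.

\bibitem{HN} B. Heim and M. Neuhauser, with an appendix by K. Ono (2026): {\it Dominant zeros of Nekrasov--Okounkov polynomials}, arXiv:2606.15394.

\bibitem{Ja} S. Jansen (2020): {\it Revisiting Groeneveld's approach to the virial expansion}, arXiv:2009.09211.

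\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o} (1953): {\it On the eigen-values of certain Hermitian forms}, J. Rational Mech. Anal. {\bf 2}, 767--800.

\bibitem{LP} J. L. Lebowitz and O. Penrose (1964): {\it Convergence of virial expansions}, J. Math. Phys. {\bf 5}, 841--847.

\bibitem{May} J. E. Mayer (1942): {\it Contribution to statistical mechanics}, J. Chem. Phys. {\bf 10}, 629--643.

\bibitem{MM} J. E. Mayer and M. G. Mayer (1940): {\it Statistical Mechanics}, Wiley, New York.

\bibitem{MP} T. Morais and A. Procacci (2013): {\it Continuous particles in the Canonical Ensemble as an abstract polymer gas}, arXiv:1301.0107.

\bibitem{Pe} O. Penrose (1963): {\it Convergence of fugacity expansions for fluids and lattice gases}, J. Math. Phys. {\bf 4}, 1312--1320.

\bibitem{PT} E. Pulvirenti and D. Tsagkarogiannis (2012): {\it Cluster expansion in the canonical ensemble}, Comm. Math. Phys. {\bf 316}, 289--306.

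\bibitem{RT} S. Ramawadh and S. J. Tate (2015): {\it Virial expansion bounds through tree partition schemes}, arXiv:1501.00509.

\bibitem{Ru} D. Ruelle (1963): {\it Correlation functions of classical gases}, Ann. Phys. {\bf 25}, 109--120.

\bibitem{Sc} G. Scola (2026): {\it New convergence bound for the cluster expansion in canonical ensemble}, arXiv:2603.25592.

\bibitem{Ta} S. J. Tate (2013): {\it Virial expansion bounds}, arXiv:1303.6444.

\bibitem{ZD} C.-C. Zhou and W.-S. Dai (2017): {\it Canonical partition functions: ideal quantum gases, interacting classical gases, and interacting quantum gases}, arXiv:1710.02819.

\end{thebibliography}
\end{document}
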